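\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand\PSL{{\rm PSL}}\newcommand\PSU{{\rm PSU}}
\newcommand\SL{{\rm SL}}\newcommand\GL{{\rm GL}}
\newcommand\GaL{\Gamma{\rm L}}
\newcommand\Sz{{\rm Sz}}\newcommand\Ree{{\rm Ree}}\newcommand\Alt{{\rm Alt}}
\newcommand\F{\mathbb{F}}\newcommand\Z{\mathbf{Z}}\newcommand\C{\mathbf{C}}
\newcommand\calQ{\mathcal{Q}}
\DeclareMathOperator{\soc}{soc}
\renewcommand\le{\leqslant}\renewcommand\ge{\geqslant}

\title[Antiflag-transitive generalized quadrangles]{A local proof of the
classification of finite antiflag-transitive generalized quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

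\begin{document}

\begin{abstract}
Bamberg, Li and Swartz showed that a finite thick generalized quadrangle whose
collineation group is transitive on antiflags is classical or has order $(3,5)$
or $(5,3)$. Their argument runs through the large maximal subgroups of all the
simple groups of Lie type. We give a much shorter proof, which works with the
stabilizers of an incident point and line. It uses no O'Nan--Scott reduction,
no classification of maximal subgroups beyond Dickson's for $\PSL_2(q)$, and no
computer calculation. The Classification of Finite Simple Groups enters only
through the list of $2$-transitive groups.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the following theorem of
Bamberg, Li and Swartz \cite{BLS}. An \emph{antiflag} consists of a point and a
line not through it. As in \cite{BLS}, the duals of the classical quadrangles
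are also called classical.

\begin{thm}\label{main}
If a finite thick generalized quadrangle $\calQ$ admits a group $G$ of
collineations that is transitive on antiflags, then $\calQ$ is classical or, up
to duality, is the unique generalized quadrangle of order $(3,5)$.
\end{thm}

The theorem continues a line of work that began with the determination of the
finite Moufang polygons by Fong and Seitz \cite{FS}, and that includes the
classification of the distance-transitive polygons by Buekenhout and Van
Maldeghem \cite{BVM}. The proof in \cite{BLS} is global. It reduces to an almost
simple group of Lie type that is primitive on points and lines, and then
examines the large subgroups listed by Alavi and Burness \cite{AB}, together
with the novelty maximal subgroups, one family at a time. The later
classification of locally $2$-transitive quadrangles \cite{BLS2} builds on that
analysis. The recent theorem of Burness, Feng and Lu \cite{BFL} on primitive
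flag-transitive quadrangles also covers the almost simple case, again by way of
maximal subgroups and with machine computation.

We never identify $G$. Instead we exploit the fact that the stabilizer of a
vertex of the incidence graph is $2$-transitive on the neighbors of that vertex.
The classical quadrangles are recognized by constructing root groups and
applying the theorems of Thas, Payne and Van Maldeghem \cite{TPVM} and of Fong
and Seitz, neither of which depends on the Classification of Finite Simple
Groups. No result of \cite{BLS,BLS2,BVM,BFL} is used.

Several of the ideas come from earlier work. The study of the \emph{edge
kernel}, the group fixing all neighbors of two adjacent vertices, goes back to
Thompson and Wielandt (see \cite{vanBon}). Feng and Thas \cite{FT} proposed it
as an approach to locally primitive quadrangles, and Song \cite{Song} studied
locally $2$-transitive graphs with trivial edge kernel. The trace formula in
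Lemma \ref{trace} is Benson's \cite{Benson}. The structures met in Lemma
\ref{ovoid} are the duals of spreads of symmetry (see \cite{DBT}) and the
pseudo-hyperovals of \cite{BGPP}, and the field used there is modelled on the
kernel of a translation quadrangle \cite[Chapter 8]{PT}. We prove what we need
about all of these.

The quadrangles with at most four points on a line, or at most four lines on a
point, are known, and they include the exceptions in Theorem \ref{main}. For all
other quadrangles we argue as follows.
\begin{itemize}
\item If the edge kernel is nontrivial, then two counting arguments in a normal
$p$-subgroup of a vertex stabilizer produce a full root group or show that
$\calQ$ is symplectic up to duality (Proposition \ref{nontrivial}).
\item If the edge kernel is trivial, then some vertex kernel is centralized by a
group that is transitive on the neighbors of the vertex. The local action at
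such a vertex cannot be affine (Proposition \ref{affine}).
\item It follows that some vertex stabilizer acts faithfully on its neighbors
(Proposition \ref{twokernels}), and we show that this is impossible
(Proposition \ref{faithful}).
\end{itemize}

\section{Finite generalized quadrangles}

Let $\calQ$ be a finite generalized quadrangle of order $(s,t)$, with $s,t\ge2$,
and let $\Gamma$ be its incidence graph. We identify a line with its set of
points. Two vertices of $\Gamma$ are \emph{opposite} if they are at distance
$4$, and an \emph{apartment} is an $8$-cycle. The \emph{projection} of a point
on a line not through it is the unique point of that line collinear with it. A
pair of opposite points is \emph{regular} if there are $t+1$ points collinear
with all $t+1$ of their common neighbors. An \emph{ovoid} is a set of points
meeting every line exactly once. Every statement in this paper is also used in
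its dual form.

\subsection{Parameters and subquadrangles}

\begin{lem}[{\cite[1.2.1--1.2.3, 2.2.1, 2.4.1, 5.2.1, 6.1, 6.2]{PT}}]
\label{basic}\leavevmode
\begin{enumerate}[(i)]
\item There are $(s+1)(st+1)$ points and $(t+1)(st+1)$ lines. Moreover
$s\le t^2$, $t\le s^2$, and $s+t$ divides $st(s+1)(t+1)$.
\item A subquadrangle of order $(s',t')$ with $s'<s$ satisfies $s't'\le s$.
\item If a collineation fixes an apartment elementwise, then its fixed elements
form a grid, a dual grid or a thick subquadrangle.
\item If $s=t$ and all pairs of opposite points are regular, then $\calQ$ is the
symplectic quadrangle ${\rm W}(3,s)$.
\item If $s\le3$, then $\calQ$ is classical or is the unique quadrangle of order
$(3,5)$.
\end{enumerate}
\end{lem}

Each point is opposite $s^2t$ points, and each flag lies in $s^2t^2$ apartments.
By (iii), a collineation that fixes an apartment elementwise, together with all
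neighbors of two adjacent vertices in it, is trivial. We call this fact
\emph{rigidity}.

Let $\ell,m$ be distinct lines through a point $P$. The \emph{root group} of
$(m,P,\ell)$ consists of the collineations fixing all points of $\ell$ and $m$
and all lines through $P$. By rigidity it is semiregular on the $t$ other lines
through any point of $\ell\setminus\{P\}$. If all these root groups have order
$t$, or if the dual condition holds, then $\calQ$ is \emph{half Moufang}.

\begin{thm}[\cite{TPVM,FS}]\label{moufang}
A finite thick half Moufang generalized quadrangle is Moufang, and hence
classical.
\end{thm}

\begin{lem}\label{arith}
We have $s\not\equiv1\pmod t$, and $s$ and $t+1$ are not powers of the same
prime.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(i), $s+t$ divides $t^2(t^2-1)$. If $s\equiv1\pmod t$, then
$t^2-1=(s+t)w$ with $w\equiv-1\pmod t$. So $w\ge t-1$, which is too large as
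$s>1$. If $s$ and $t+1$ are powers of one prime, then $s+t$ is coprime to
$t(t+1)$, and so divides the smaller number $t-1$.
\end{proof}

\subsection{A trace formula}

\begin{lem}\label{trace}
Let $g$ be a collineation of $\calQ$.
\begin{enumerate}[(i)]
\item If $g$ has order $3$ and fixes exactly one point and $j$ lines, then $s+t$
divides $s(t+1-j)$.
\item Let $r$ be a prime dividing $s$ and $t+1$. If $g$ is an $r$-element fixing
no line, then exactly $(s+1)(t+1)$ lines meet their images under $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be the matrix, indexed by lines, with entries $|\ell\cap m|$. Its
eigenvalues are $(s+1)(t+1)$, which is simple, $s+t$ and $0$
\cite[proof of 1.2.2]{PT}. Let $\chi(g)$ be the trace of $g$ on the
$(s+t)$-eigenspace; this is an integer. If $g$ fixes $j$ lines and moves $j'$
lines to concurrent lines, then the trace of $g\Lambda$ is
\[(s+1)j+j'=(s+1)(t+1)+(s+t)\chi(g).\]

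In (i), if a line is moved to a concurrent line, then the three lines in its
orbit pass through a common point, which is fixed. All fixed lines also pass
through the fixed point. So $j'=t+1-j$, and the claim follows.

In (ii), the differences $s+t$ and $st+1$ between $s+t$ and the other
eigenvalues are coprime to $r$. Over the $r$-adic integers, the eigenspace is
therefore a direct summand of the permutation module for $\langle g\rangle$ on
lines. Transitive permutation modules for an $r$-group are indecomposable. By the
Krull--Schmidt theorem, the eigenspace is isomorphic to the permutation module
on a union of orbits, and so $\chi(g)=0$.
\end{proof}

\section{Permutation groups and local actions}

\subsection{The $2$-transitive groups}

We write $\Z(H)$ for the center of a group $H$, and $O_p(H)$ for its largest
normal $p$-subgroup. The next lemma is the classification of the finite
$2$-transitive groups \cite[Tables 7.3 and 7.4]{Cameron}, with standard
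properties of the groups on the list. For (a) see \cite[XII.7]{HB} and
\cite[Appendix 1]{Liebeck}, and for (b) see \cite[II.8, II.10]{Huppert} and
\cite[XI.3, XI.13]{HB}.

\begin{lem}\label{list}
Let $L$ be a $2$-transitive group of degree $n+1\ge5$, with point stabilizer
$L_0$ and two-point stabilizer $L_{01}$. Then $L$ has one of the following
types, where $q=p^f$ with $p$ prime.
\begin{enumerate}[(a)]
\item \emph{Affine type.} Here $L_0$ is a linear group that is transitive on the
nonzero vectors of a space $V$ over a prime field. Every such linear group $H$
satisfies one of the following:
\begin{itemize}
\item $H$ is conjugate to a subgroup of $\GaL_1(|V|)$;
\item $H$ has a quasisimple normal subgroup with solvable quotient;
\item $\dim V=2$, and $H$ modulo scalars has order dividing $24$;
\item $|V|=81$, and $|H|$ divides $3840$, and divides $640$ if $H$ is solvable.
\end{itemize}
\item \emph{Rank one type.} The socle is $\PSL_2(q)$, $\Sz(q)$, $\PSU_3(q)$ or
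$\Ree(q)'$, with $n=q,q^2,q^3,q^3$ respectively. The group $U=O_p(L_0)$ is
regular on the other $n$ points, and $L_{01}\le\GaL_1(q^e)$, where $e=2$ in the
unitary case and $e=1$ otherwise. Put $T=L_{01}\cap\F_{q^e}^*$.
\begin{itemize}
\item On $\Z(U)\cong\F_q$, the group $T$ induces at least the multiplications by
all nonzero squares.
\item We have $[U,T]=U$, and $T$ is irreducible on $U/\Phi(U)$, of order $q^e$.
The one exception is $\Ree(3)$, where $L_0=C_9\rtimes{\rm Aut}(C_9)$ and
$[U,T]=C_9$.
\item Outside the Ree case, the only nontrivial subgroups of $U$ that are normal
in $L_0$ are $\Z(U)$ and $U$. In the Suzuki and unitary cases, $\Z(U)=\Phi(U)$
and $L_{01}$ is faithful on $U/\Z(U)$.
\item Squaring induces a bijection $U/\Z(U)\to\Z(U)$ in the Suzuki case.
Commutation induces a symplectic form on $U/\Z(U)\cong\F_q^2$ in the unitary
case.
\end{itemize}
\item \emph{Projective type.} The socle is $\PSL_k(q)$ with $k\ge3$, acting on
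the points of a projective space. The group $U=O_p(L_0)$ consists of the
$q^{k-1}$ elations with a given center. Its nontrivial orbits have length $q$,
it is self-centralizing, and $\SL_{k-1}(q)\le L_0/U\le\GaL_{k-1}(q)$.
\item \emph{Simple type.} Both $L$ and $L_0$ are almost simple,
$|L_0:\soc(L_0)|\le2$, and $(\soc(L_0),n)$ appears in Table \ref{tbl}. In the
orthogonal case $L_0={\rm O}^\pm_{2d}(2)$ acts on the nonzero singular vectors.
\end{enumerate}
\end{lem}

\begin{table}[ht]
\caption{Point stabilizers in groups of simple type.}\label{tbl}
\begin{tabular}{lc|lc|lc}
\toprule
$\soc(L_0)$&$n$&$\soc(L_0)$&$n$&$\soc(L_0)$&$n$\\
\midrule
$\Alt(n)$, $n\ge5$&$n$&$\PSL_2(11)$&$11$&$M_{22}$&$22$\\
$\Omega^\pm_{2d}(2)$, $d\ge3$&$2^{2d-1}\pm2^{d-1}-1$&$M_{11}$&$11$&$M_{23}$&$23$\\
$\Alt(5)$&$10$&$\PSL_3(2)$&$14$&$\PSU_3(5)$&$175$\\
$\Alt(6)$&$10$&$\PSL_3(4)$&$21$&${\rm McL}$&$275$\\
\bottomrule
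\end{tabular}
\end{table}

\begin{lem}\label{conseq}
Let $L$ be as in Lemma \ref{list}.
\begin{enumerate}[(i)]
\item The group $L_0$ has at most one nonabelian composition factor.
\item If $L$ is not affine, then $L_0$ has a unique minimal normal subgroup $S$,
and $L_0\cap\soc(L)$ does not centralize $S$. Moreover $\C_{L_0}(S)\le\soc(L)$,
unless $L$ is unitary or $L=\Ree(3)$.
\item If $L$ is affine, then every abelian normal subgroup of $L_0$ is cyclic
and is semiregular on nonzero vectors.
\item If $L$ has projective type, then every subgroup $H\le L_0$ that is
transitive on the other $n$ points acts irreducibly on $U$ over $\F_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are read off the list, with $S=\Z(U)$, $U$ or $\soc(L_0)$. In
(iii), transitivity forces $V$ to be homogeneous for the normal subgroup, which
therefore lies in the multiplicative group of a field of endomorphisms.

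In (iv), the stabilizers in $U$ of the other points are the $\F_q$-hyperplanes of
$U$. So $H$ is transitive on the $1$-dimensional $\F_q$-subspaces of the dual of
$U$. A nonzero $H$-invariant subgroup of the dual meets each of them in the same
number $p^j>1$ of vectors, and has order $1+(p^j-1)(1+q+\dots+q^{k-2})$. This
power of $p$ exceeds $q$ and is congruent to $p^j$ modulo $q$. Hence $p^j=q$.
\end{proof}

\subsection{Local actions}

For a vertex $v$ of $\Gamma$, let $\Gamma(v)$ be its set of neighbors and let
$K_v=G_v^{[1]}$ be the kernel of $G_v$ on $\Gamma(v)$. For $H\le G_v$ we write
$H^v$ for the group induced by $H$ on $\Gamma(v)$. The following hypothesis is
in force until the proof of Theorem \ref{main}.

\begin{hyp}\label{hyp}
The group $G$ is transitive on the antiflags of $\calQ$, and $s,t\ge4$. We fix a
path $(m,P,\ell,A,M)$ in $\Gamma$, where $P,A$ are points and $m,\ell,M$ are
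lines, and we put
\[X=G_P^P,\qquad Y=G_\ell^\ell,\qquad B=G_{P\ell},\qquad J=G_{mP\ell},\qquad
E=K_P\cap K_\ell.\]
\end{hyp}

The two members of an antiflag are joined by a unique path of length $3$. So the
stabilizer of any path $(u,v,w)$ is transitive on $\Gamma(w)\setminus\{v\}$. In
particular, $X$ and $Y$ are $2$-transitive, and $J$ is transitive on
$\ell\setminus\{P\}$. As $\Gamma$ is connected, $G=\langle G_P,G_\ell\rangle$.
Thus a subgroup of $B$ that is normal in both $G_P$ and $G_\ell$ is trivial.

\begin{lem}\label{elation}
Suppose that $Y$ has projective type, and that $g\in K_P$ induces on $\ell$ a
nontrivial elation with center $P$. Then $g$ fixes no point opposite $P$.
\end{lem}

\begin{proof}
Otherwise the fixed elements of $g$ form a subquadrangle of order $(s',t)$, where
$s=q(s'+1)$ and $s'\ge q$. From $s't\le s\le t^2$ we get $q<t\le q+q/s'$. So
$s'=q$ and $t=q+1$, which contradicts the dual of Lemma \ref{arith} for the
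subquadrangle.
\end{proof}

\section{Quadrangles with nontrivial edge kernel}

In this section we assume that $E\ne1$.

\begin{lem}\label{Op}
There is a prime $p$ with $O_p(E)\ne1$.
\end{lem}

\begin{proof}
It suffices to show that $E$ has no components, that is, no quasisimple
subnormal subgroups. Define the support of a component of $K_P$ to be the set of
lines through $P$ on which it acts nontrivially. By Lemma \ref{conseq}(i) the
supports are pairwise disjoint. Since $X$ is primitive, a nonempty support is
either $\Gamma(P)$ or a single line.

In the second case, two of the components lie in $K_m\cap K_P\cap K_\ell$. Their
product is subnormal in $E$, hence in $K_\ell$ and in $G_{\ell A}$, and it is
faithful on $\Gamma(A)$ by rigidity. This contradicts Lemma \ref{conseq}(i). So
the components of $E$ are the components of $K_P$ with empty support, and their
product is normal in $G_P$. Dually it is normal in $G_\ell$, and so it is
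trivial.
\end{proof}

Fix such a prime $p$, and put $Q_v=O_p(K_v)$ for each vertex $v$. Then
$Q_P\cap K_\ell=O_p(E)=Q_\ell\cap K_P$. Call $P$ \emph{active} if
$Q_P\cap K_\ell\ne Q_P\cap K_m$, and define active lines dually. At least one of
$P$ and $\ell$ is active, as otherwise $O_p(E)$ is normal in both stabilizers.

Suppose that $P$ is active. Let $Q_0$ be the subgroup of $Q_P$ fixing all points
collinear with $P$, and define $W\trianglelefteq G_P$ and the integer $a$ by
\[W/Q_0=\{x\in\Z(Q_P/Q_0): x^p=1\},\qquad a=|W^\ell|.\]
Thus $W^\ell$ is elementary abelian, central in $Q_P^\ell$ and normal in $Y_P$.
The nontrivial normal subgroup $(Q_P\cap K_m)/Q_0$ of $Q_P/Q_0$ meets $W/Q_0$
nontrivially. So $W\cap K_m$ acts nontrivially on some line through $P$, and
hence on $\ell$, because $X$ is $2$-transitive.

If $J$ is irreducible on $W^\ell$, it follows that $W=(W\cap K_\ell)(W\cap K_m)$.
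The character groups of the quotients $W^n$, for $n\in\Gamma(P)$, are then $t+1$
subgroups of order $a$ in the character group of $W/Q_0$, and any two of them
meet trivially. So in this situation
\begin{equation}\label{count}
|W\cap K_\ell\cap K_m|=|W|/a^2\qquad\text{and}\qquad|W/Q_0|\ge1+(t+1)(a-1).
\end{equation}

\begin{lem}\label{active}
Both $P$ and $\ell$ are active, and each of $X$ and $Y$ is affine or has rank one
type in characteristic $p$.
\end{lem}

\begin{proof}
By duality, it suffices to assume that $P$ is active and to prove the assertions
about $Y$ and $\ell$. As $W^\ell\ne1$, the group $Y$ is affine, or has rank one
or projective type in characteristic $p$.

Suppose that $Y$ has projective type. Then $W^\ell=U$ and $a\ge q^2$, and
\eqref{count} holds by Lemma \ref{conseq}(iv). An element of $W_M$ acts on $m$ as
an elation or trivially. So it fixes a point of $m\setminus\{P\}$ and its
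projection on $M$, which is opposite $P$. Lemma \ref{elation} and rigidity now
give $W_M=1$. Hence $|W|=|M^W|\le qt$, contrary to \eqref{count}.

Now suppose that $\ell$ is not active. Then, for each $n\in\Gamma(P)$, the group
$D_n=Q_P\cap K_n$ fixes every line meeting $n$. By rigidity, each of its
nontrivial elements moves every point $Z$ opposite $P$, and does so along the
line through $Z$ that meets $n$. Let $\ell,m,n$ be distinct, and let
$1\ne x\in D_m$ and $1\ne y\in D_n$. Since $\calQ$ has no triangles, $Z^{xy}$ is
opposite $Z$, and so $xy\notin D_\ell$. Therefore the $t$ nontrivial normal
subgroups $D_n^\ell$ of $Q_P^\ell$, for $n\ne\ell$, meet pairwise trivially. Each
of them meets $\Z(Q_P^\ell)$ nontrivially, so this center is not cyclic. By Lemma
\ref{conseq}(iii), $Y$ has rank one type.

The group $K_\ell$ normalizes each $D_n^\ell$, and so fixes each line $n$. Thus
$Y_{PA}$ permutes these $t$ lines transitively, and $t\le|Y_{PA}|$. In the Ree
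case this gives $t^2\le(q-1)^2f^2<q^3=s$, which is false. In the other cases
$\Z(Q_P^\ell)=\Z(U)$. The sets $(D_n^\ell\cap\Z(U))\setminus\{1\}$ have equal
size, and their union is invariant under $T$, so it has $q-1$ or $(q-1)/2$
elements. Hence $t$ divides $q-1$, which divides $s-1$. This contradicts Lemma
\ref{arith}.
\end{proof}

\begin{lem}\label{irred}
Suppose that $a=p$, or that both $X$ and $Y$ have rank one type. Then every
subgroup of $B$ of index dividing $st$ is irreducible on $W^\ell$.
\end{lem}

\begin{proof}
Only the second case needs proof. There $s$ and $t$ are powers of $p$. A subgroup
of $p$-power index in the solvable group $Y_P$ contains a conjugate of $T$, and
so is irreducible on $\Z(U)$. It remains to show that $W^\ell=\Z(U)$, which is
clear from Lemma \ref{list}(b) outside the Ree case.

In the Ree case, $J^\ell$ contains a conjugate of $T$ and is transitive on
$\ell\setminus\{P\}$. So $|U:U\cap J^\ell|\le f<q$, and hence $U\le J^\ell$. The
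group $J/K_P=X_{\ell m}$ has a normal $p$-complement, so $[U,T]\le K_P^\ell$.
Also $E$ is a $p$-group, being semiregular on the $s^2t^2$ apartments containing
$P$ and $\ell$. Thus $[U,T]\le Q_P^\ell$. So either $Q_P^\ell=U$, or $q=3$ and
$Q_P^\ell=C_9$. In both cases $W^\ell=\Z(U)$.
\end{proof}

\begin{lem}\label{key}
Under the assumption of Lemma \ref{irred}, either $\calQ$ is half Moufang or the
following hold:
\begin{enumerate}[(i)]
\item $a=t$, the group $W$ is elementary abelian of order $t^2$, and
$W\cap K_\ell$ is regular on $\Gamma(A)\setminus\{\ell\}$;
\item $Q_\ell^A$ is elementary abelian of order $t$, and either $t=p$ or
$\soc(X)=\PSL_2(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{irred}, \eqref{count} holds. The group $W^\ell$ is semiregular on
$\ell\setminus\{P\}$, so $D:=W\cap K_\ell$ equals $W_A$. Put $b=|M^D|$ and
$c=|W_M|$. Then $|W|=abc$, and $b$ divides $t$ because $D\trianglelefteq G_{PA}$.
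By rigidity $W_M$ embeds in $W^m$.

We claim that $c=1$ or $c=a$. This is clear if $a=p$. Otherwise $Q_\ell^A$ is
semiregular on $\Gamma(A)\setminus\{\ell\}$, so $W_M=D\cap K_A$. This group is
normalized by $G_{mP\ell A}$, which has index $st$ in $G_{Pm}$ and so is
irreducible on $W^m$. The claim follows.

Suppose that $c=a$. An element of $W_M$ that fixes a point $Z\in M\setminus\{A\}$
also fixes its projection on $m$, and so is trivial. The same holds for every
line not through $P$. Hence each line meeting the orbit $Z^W$ contains at least
$a$ of its points. Counting the points of $Z^W$ on $M$, and on the other lines
through those points, gives
\[a\bigl(1+t(a-1)\bigr)\le|Z^W|\le a^2b.\]
Thus $b>t/2$, and so $b=t$. By \eqref{count}, $|W\cap K_\ell\cap K_m|=t$, and
$\calQ$ is half Moufang.

Suppose that $c=1$. Then \eqref{count} gives $ab=|W|\ge|W/Q_0|>at/2$, so $b=t$
and $Q_0=1$. Thus $W$ is elementary abelian, and $D$ is regular on
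$\Gamma(A)\setminus\{\ell\}$. If $X$ has rank one type, then its group $U$ is
elementary abelian, so $\soc(X)=\PSL_2(t)$. If $X$ is affine, then $D^A$ is an
abelian transitive linear group and is therefore cyclic, so $t=p$. In both cases
$Q_\ell^A=D^A$, which proves (ii).

It follows that $[Q_\ell,D]\le D\cap K_A=1$. Since $Q_\ell$ is transitive on
$\Gamma(P)\setminus\{\ell\}$, the group $D\cap K_m$ does not depend on $m$, and
so equals $Q_0=1$. Now \eqref{count} gives $a^2=|W|=at$.
\end{proof}

\begin{prop}\label{nontrivial}
Assume Hypothesis \ref{hyp}. If $E\ne1$, then $\calQ$ is classical.
\end{prop}

\begin{proof}
By Theorem \ref{moufang} we may assume that $\calQ$ is not half Moufang. By Lemma
\ref{active} and duality, we may assume that both $X$ and $Y$ have rank one type,
or that $Y$ is affine, in which case $a=p$. So (i) and (ii) of Lemma \ref{key}
hold. By (ii), the dual counterpart of $W$ is $Q_\ell$ and that of $a$ is $t$. If
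$Y$ is affine then $t=a=p$, so in either case the dual of Lemma \ref{key} applies
as well. It shows that $s=t$, that $Q_\ell$ is abelian, that $Q_\ell\cap K_A$ is
regular on $M\setminus\{A\}$, and that $W=Q_P$.

The group $W$ is regular on the $t^2$ lines meeting $\ell$ in a point other than
$P$. So it has $t$ orbits on the points opposite $P$, each meeting $M$ once.
Hence $N=\langle Q_n:n\in\Gamma(P)\rangle$ permutes these orbits transitively. In
particular, $G$ is transitive on pairs of opposite points.

We have $W\le N$ and $[N,K_P]\le Q_P=W$. So $(N\cap K_P)/W$ is a central
$p'$-subgroup of $N/W$, and it fixes each of the $t$ orbits because $t$ is a
power of $p$. Thus $N^P$ has a subgroup of index $t$. If $t\ne p$, then
$N^P=\PSL_2(t)$, which has no such subgroup by Dickson's list
\cite[II.8.27]{Huppert}. Therefore $t=p\ge5$.

Now $Q_\ell$ centralizes $W\cap K_\ell$ and moves $W\cap K_m$. So $Q_\ell$ and
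$Q_m$ induce distinct groups of transvections on $W\cong\F_p^2$, and these
generate $\SL_2(p)$. Let $h\in N$ be a $2$-element inverting $W$. It normalizes
each $W\cap K_n$, so it lies in $N\cap K_P$. Hence it fixes a point in each of the
$t$ orbits above, as these have odd length. On each line $n$ through $P$ it fixes
just one point other than $P$, since it inverts the regular group $W^n$. So $P$
and the $t$ fixed points opposite $P$ are all collinear with the same $t+1$
points. This gives a regular pair, and Lemma \ref{basic}(iv) applies.
\end{proof}

\section{Quadrangles with trivial edge kernel}

In this section we assume that $E=1$ and derive a contradiction. Now $K_P$ is
faithful on $\ell$, the group $K_\ell$ is faithful on $\Gamma(P)$, and
$[K_P,K_\ell]=1$.

Call a vertex $v$ \emph{detached} if $\C_{G_v}(K_v)$ is transitive on
$\Gamma(v)$. This centralizer is normal in $G_v$, so it is transitive unless it
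lies in $K_v$. Hence
\begin{equation}\label{detached}
\text{$P$ is detached if $K_P=1$, and also if $K_\ell\ne1$.}
\end{equation}

\begin{lem}\label{dualgrid}
Suppose that $P$ is detached and that $1\ne h\in K_P\cap K_A$. Then the fixed
elements of $h$ form a subquadrangle of order $(s',t)$ with $1\le s'\le t$.
Moreover $s>t$.
\end{lem}

\begin{proof}
Let $C=\C_{G_P}(K_P)$. Then $h$ fixes every point of $\Delta=A^C$, and so fixes a
point of $m\setminus\{P\}$. As it also fixes $M$, it fixes an apartment. By Lemma
\ref{basic}, its fixed elements form a subquadrangle of order $(s',t)$ with
$s't\le s\le t^2$.

Suppose that $s=t$. Then $s'=1$, and each of the $(t+1)^2$ fixed lines contains a
point of $\Delta$. These lines cover $2(t+1)+(t+1)^2(t-1)=(t+1)(t^2+1)$ points.
So every point of $\calQ$ is collinear with a point of $\Delta$. As
$1\ne K_P^\ell\trianglelefteq Y_P$, some $k\in K_P$ moves $A$, and then the
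$C$-orbit $\Delta^k$ is disjoint from $\Delta$. Let $Z$ be a fixed point of $h^k$
opposite $P$. The common neighbors of $P$ and $Z$ are the points of $\Delta^k$, so
$Z$ is collinear with no point of $\Delta$. This is a contradiction.
\end{proof}

\subsection{Affine local actions}

Suppose that $P$ is detached and that $X$ is affine of degree $t+1=r^d$, with $r$
prime. The preimage in $\C_{G_P}(K_P)$ of the translation group is a central
extension of an abelian group, and so is nilpotent. Let $N=N(P)$ be its Sylow
$r$-subgroup. Then $N$ is normal in $G_P$, centralizes $K_P$, and induces the
translation group on $\Gamma(P)$. An element of $N\setminus K_P$ fixes no line
through $P$, and hence no line at all.

\begin{lem}\label{ovoid}
In this situation $r$ divides $s$.
\end{lem}

\begin{proof}
Suppose not.

\emph{Step 1: $N$ fixes an ovoid.} The group $N$ fixes one of the $s^2t$ points
opposite $P$. Its set $\Omega=\Omega(P)$ of fixed points is $G_P$-invariant, and
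so meets every line. As $N$ fixes no line, $\Omega$ is an ovoid.

Suppose that a collineation fixes $\Omega$ pointwise and fixes a line. It fixes
each point of that line outside $\Omega$, since such a point is a projection of a
point of $\Omega$. It then fixes all lines through these points, and is trivial
by rigidity. So the pointwise stabilizer of $\Omega$ is semiregular on lines. It
therefore equals $N$, which is elementary abelian of order $t+1$, and its orbits
on lines are the pencils at the points of $\Omega$. Each $g\in N\setminus\{1\}$
fixes no point outside $\Omega$, and every line $n$ meets $n^g$ in its point of
$\Omega$. Three pairwise concurrent lines $n,n^g,n^h$ have a common point, so we
obtain:
\begin{itemize}
\item[$(*)$] if $g$, $h$ and $g^{-1}h$ are all nontrivial elements of conjugates
of $N$, then they have the same fixed points.
\end{itemize}

\emph{Step 2: the conjugates of $\Omega$ partition the points.} The group $G_P$ is
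transitive on $\Omega\setminus\{P\}$. If the setwise stabilizer $G_\Omega$ is
larger than $G_P$, then it is transitive on $\Omega$, so $\Omega(Z)=\Omega$ for all
$Z\in\Omega$, as required. Assume then that $G_\Omega=G_P$. Distinct points now
have distinct ovoids, so their groups $N(\cdot)$ meet trivially.

Let $Z\in\Omega\setminus\{P\}$. The $r$-group $N$ normalizes $N(Z)$, and so
centralizes a nontrivial element of it. That element preserves $\Omega$, and hence
fixes $P$. So $P\in\Omega(Z)$, and $N$ and $N(Z)$ normalize each other. They
therefore commute. As $N^P$ is self-centralizing, $N(Z)\le N\times K_P$.

Let $Z$ be one of the $t$ points of $\Omega\setminus\{P\}$ collinear with $A$. Let
$1\ne g\in N(Z)$, and write $g=yx$ with $y\in N$ and $x\in K_P$. Here $y\ne1$, as
$g$ fixes no line. The element $x$ fixes $\ell$ and $Z$, so it fixes $A$, and
$A^g=A^y$. On any line through $A$, the points of $\Omega$ and of $\Omega(Z)$ are
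both collinear with $A^y$, and so coincide. Hence $x\in K_P\cap K_A$. By $(*)$,
the $t^2$ choices of $(Z,g)$ give distinct elements $x$. So
$|K_P\cap K_A|\ge t^2>s-1$, and some nontrivial element of $K_P\cap K_A$ fixes a
third point of $\ell$.

By Lemma \ref{dualgrid}, the fixed elements of that element form an $N$-invariant
subquadrangle of order $(s',t)$ with $2\le s'\le t$. By Step 1 this subquadrangle
contains the point of $\Omega$ on each of its lines, and $N$ is semiregular on its
other $s'(s't+1)$ points. So the prime power $t+1$ divides $s'(s'-1)$, which is
impossible.

\emph{Step 3: a vector space.} Write $q=t+1\ge5$. The group $G_P$ is transitive on
the $s$ conjugates of $\Omega$ other than $\Omega$. Since $r\nmid s$, its normal
$r$-subgroup $N$ preserves each of them. So the $s+1$ conjugates
$V_0,\dots,V_s$ of $N$, one for each point of $\ell$, normalize one another and
hence commute. They generate an elementary abelian group $V$, written additively,
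which is transitive and therefore regular on lines. Thus $st+1$ is a power of $r$
congruent to $1$ modulo $q-1$, so it is a power of $q$. As $1<s\le t^2$, we get
$s=q+1$ and $|V|=q^3$.

By $(*)$, $V$ is the direct sum of any three of the $V_i$. So the images of the
$V_j$ with $j\ne i$ partition the nonzero elements of $V/V_i$. Take a vector $v$
outside all the $V_i$. For each $i$ there is a unique $j\ne i$ with
$v\in V_i+V_j$. This pairs off the $q+2$ indices, so $q=2^d\ge8$.

Let $F$ be the ring of endomorphisms of $V$ that preserve every $V_i$. The kernel
of an element of $F$ is the direct sum of its intersections with any three of the
$V_i$, so these intersections all have the same order $q'$. Working modulo one of
them gives $(q+1)(q'-1)\le q'^2-1$, so $q'=1$ or $q'=q$. Hence $F$ is a finite
division ring, and so a field. The group $G_\ell$ acts faithfully on $V$ with
$K_\ell\le F^*$, so $|K_\ell|$ divides $q-1$.

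\emph{Step 4: the group $Y$.} The degree of $Y$ is $2^d+2$ with $d\ge3$. This is
congruent to $2$ modulo $4$, and $2^d+1$ is not a cube. By Lemma \ref{list},
$\soc(Y)$ is $\Alt(q+2)$, or is $\PSL_k(u)$ with $u$ odd and $k=2$ or $k\ge6$.

As $|K_\ell|$ is odd, every involution of $Y$ lifts to an involution of $G_\ell$.
Suppose that it fixes $j\ge3$ points of $\ell$. It centralizes at least
$\max(4,\sqrt q)$ vectors in each of the corresponding $V_i$, and sums of these
give fixed lines opposite $\ell$. So its fixed elements form a thick
subquadrangle, and Lemma \ref{basic}(ii) gives
\[(j-1)\max(3,\sqrt q-1)\le q+1.\]
This fails for a double transposition in $\Alt(q+2)$. For $k\ge6$ it fails for
the image of ${\rm diag}(-1,-1,1,\dots,1)$, since then $j-1>u^{k-3}>\sqrt{2q}$ and
$q>3^5$.

So $\soc(Y)=\PSL_2(q+1)$. The prime power $2^d+1$ is a prime or $9$, so $Y_{PA}$
is a $2$-group. Since $t=q-1$ divides $|G_{PA}|$, we get $|K_\ell|=q-1$ and
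$F=\F_q$. Thus $G_\ell\le\GaL_3(q)$, and $\PSL_2(q+1)$ is a section of
$\SL_3(q)$. The former has an element of order $q/2$, while the $2$-elements of
the latter have order at most $4$. So $q=8$. But $5$ divides $|\PSL_2(9)|$ and not
$|\SL_3(8)|$.
\end{proof}

\begin{prop}\label{affine}
If $P$ is detached, then $X$ is not affine.
\end{prop}

\begin{proof}
Suppose otherwise, and put $R=N\cap K_P$. By Lemmas \ref{ovoid} and
\ref{trace}(ii), each of the $t|R|$ elements of $N\setminus R$ sends exactly
$s(t+1)$ of the $st(t+1)$ lines not through $P$ to concurrent lines. As $G_P$ is
transitive on these lines,
\begin{equation}\label{meet}
|\{g\in N\setminus R: M^g\text{ meets }M\}|=|R|.
\end{equation}
This set is closed under inversion, so $r$ cannot be odd. Thus $t+1=2^d\ge8$ and
$s$ is even.

Suppose for the moment that $K_P\ne1$. Then $\ell$ is detached by the dual of
\eqref{detached}. The group $Y$ has odd degree, so it is not affine, by the dual
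of the previous paragraph. By Lemma \ref{arith} it does not have rank one type.
So it has projective or simple type, and consequently
\begin{equation}\label{notsemi}
\text{if $K_P\ne1$, then $K_P$ is not semiregular on $\ell\setminus\{P\}$.}
\end{equation}
If $R\ne1$, then $Y$ has projective type, $R^\ell=U$ and $R_A\ne1$. The $2$-group
$R_A$ is normal in $G_{PA}$, which is transitive on the set
$\Gamma(A)\setminus\{\ell\}$ of odd size. So $R_A\le K_A$, and Lemma
\ref{dualgrid} contradicts Lemma \ref{elation}. Hence $R=1$.

By \eqref{meet}, each line $n$ not through $P$ determines a unique involution
$g_n\in N$ such that $n^{g_n}$ meets $n$. The point of intersection is opposite
$P$. It is the only point of $n$ with a nontrivial stabilizer in $N$, and this
stabilizer is $\langle g_n\rangle$.

Suppose that the fixed elements of some $x\in B$ form a subquadrangle of order
$(s',t')$ with $t'\ge3$. We claim that
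\begin{equation}\label{divides}
\text{$t'+1$ divides $s'$.}
\end{equation}
The group $N'=\C_N(x)$ has order $t'+1$ and acts on the subquadrangle. If $n$ is a
line of the subquadrangle not through $P$, then $g_n\in N'$, and $x$ fixes
$n\cap n^{g_n}$. So exactly $s't'$ of its $s'^2t'$ points opposite $P$ have a
stabilizer of order $2$ in $N'$, and $N'$ is semiregular on the rest. Thus
$(t'+1)/2$ divides $s't'$, so $s'$ is even. Also $t'+1$ divides $s't'(s'-1)$, and
\eqref{divides} follows.

The map $n\mapsto g_n$ from $\Gamma(A)\setminus\{\ell\}$ to $N\setminus\{1\}$ is a
map of transitive $G_{PA}$-sets of size $t$, so it is a bijection. As $K_P$
centralizes $N$, an element of $K_P$ fixing $A$ lies in $K_A$. By Lemma
\ref{dualgrid} and \eqref{divides}, such an element is trivial. So $K_P=1$ by
\eqref{notsemi}.

Finally, $|B|$ is even because $s$ is. Let $x\in B$ be an involution. It fixes
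$j=|\C_N(x)|$ lines through $P$, where $j<t+1\le j^2$, and so $j\ge4$. Take a point
$A'\ne P$ on a line through $P$ that $x$ moves. Then $A'$ and $A'^x$ have an odd
number $t$ of common neighbors other than $P$, so $x$ fixes a point opposite $P$.
It also fixes an odd number of points of $\ell$. Hence its fixed elements form a
thick subquadrangle of order $(s',j-1)$. The dual of Lemma \ref{basic}(ii) gives
$s'(j-1)\le t\le j^2-1$, so $s'=j$ by \eqref{divides}. This contradicts Lemma
\ref{arith} for the subquadrangle.
\end{proof}

\subsection{Two nontrivial vertex kernels}

\begin{prop}\label{twokernels}
At least one of $K_P$ and $K_\ell$ is trivial.
\end{prop}

\begin{proof}
Suppose not. Then $P$ and $\ell$ are both detached, so $X$ and $Y$ are almost
simple by Proposition \ref{affine}. Let $N$ be the derived group of the preimage
of $\soc(X)$ in $\C_{G_P}(K_P)$. It is a quasisimple normal subgroup of $G_P$ with
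$N\cap K_P=\Z(N)$. Define $N^*\trianglelefteq G_\ell$ dually. By Lemma
\ref{conseq}(ii), $K_\ell$ contains a unique minimal normal subgroup $S$ of $B$,
and $K_P$ contains a unique such subgroup $S^*$. They induce the minimal normal
subgroups of $X_\ell$ and $Y_P$ respectively.

We claim that $N^*_P\le K_P$. Otherwise $N^*_P$ induces on $\Gamma(P)$ a group
containing $S^P$. So for each $z\in S$ there is $k\in K_P$ with $zk\in N^*$. For
$y\in N_\ell$ we then have
\[[z,y]=[zk,y]\in K_\ell\cap N^*=\Z(N^*).\]
Hence $S=[S,N_\ell]\le\Z(N^*)$, and $N_\ell$ acts nontrivially on $\Z(N^*)$. So the
group induced by $N_\ell$ on $\ell$ is not contained in $\soc(Y)$, although
$N_\ell$ centralizes $S^*$. By Lemma \ref{conseq}(ii), $\soc(Y)$ is $\PSL_2(8)$ or
$\PSU_3(q)$. Their Schur multipliers have orders $1$ and $\gcd(3,q+1)$
\cite{Atlas}. So $Y$ is unitary, $3$ divides $q+1$, and $|S|=3$. We have also seen
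that $N_\ell\not\le K_\ell$, so the dual argument gives $|S^*|=3$. But $|S^*|=q$,
and this contradiction proves the claim.

Likewise $N^*_A\le K_A$. A simple group is not a Frobenius group, so
$1\ne N^*_{PA}\le K_P\cap K_A$. Lemma \ref{dualgrid} gives $s>t$, and dually
$t>s$.
\end{proof}

\subsection{Faithful local actions}

\begin{prop}\label{faithful}
Neither $K_P$ nor $K_\ell$ is trivial.
\end{prop}

\begin{proof}
By duality, suppose that $K_P=1$. Then $B=X_\ell$ and $J=X_{\ell m}$, and
$Y_P=B/K_\ell$. As $J$ is transitive on $\ell\setminus\{P\}$, its order is
divisible by $s$. By Proposition \ref{affine}, $X$ is not affine. A normal
subgroup of $G_\ell$ meeting $K_\ell$ trivially centralizes $K_\ell$, so the dual
of that proposition shows:
\begin{equation}\label{nonormal}
\text{if $Y$ is affine and $1\ne R\trianglelefteq G_\ell$, then
$R\cap K_\ell\ne1$.}
\end{equation}
In particular, $Y$ is not affine if $K_\ell=1$. Below, the notation of Lemma
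\ref{list} refers to $X$.

\medskip\noindent\textbf{Case 1: $X$ has simple type.}
Every proper quotient of $B$ has order at most $2$. So $K_\ell=1$, and $Y$ also has
simple type. Thus $s$ and $t$ come from entries of Table \ref{tbl} with the same
socle, and $st$ divides $|B|$. If the entries differ, then $\{s,t\}$ is
$\{5,10\}$, $\{6,10\}$ or $\{8,35\}$. In the first case $st\nmid|B|$, and the other
two violate the divisibility condition in Lemma \ref{basic}(i). So the entries
agree. For each of the ten individual entries, the largest prime divisor of $t$
divides $|B|$ only once. Hence $\soc(B)$ is $\Alt(t)$ or $\Omega^\pm_{2d}(2)$.

The actions of $B$ on $\Gamma(P)\setminus\{\ell\}$ and on $\ell\setminus\{P\}$
differ by an automorphism of $B$. They are inequivalent, as $J$ fixes no point of
$\ell\setminus\{P\}$. All automorphisms of ${\rm O}^\pm_{2d}(2)$ are inner, so
$s=t=6$ and the automorphism is an exceptional one. A $3$-cycle on $\Gamma(P)$ then
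fixes four lines through $P$, and no point other than $P$ on any of them. So $P$ is
its only fixed point, and Lemma \ref{trace}(i) gives $12\mid18$, a contradiction.

\medskip\noindent\textbf{Case 2: $X$ has rank one type.}
Here $B=U\rtimes J$ with $J$ metacyclic, and $s$ divides $ef(q^e-1)$. The Ree case
is excluded by $t\le s^2$.

We first show that $U\le K_\ell$. Otherwise either $K_\ell=1$, or
$U^\ell\cong U/\Z(U)$ is a noncyclic abelian normal subgroup of $Y_P$. In both
cases $Y$ is not affine, so it has rank one or projective type in characteristic
$p$. If it has rank one type, then $s$ is a power of $p$, so the normal
$p'$-subgroup $T$ of $J$ acts trivially on $\ell$. Then so does $U=[U,T]$, contrary
to assumption. If it has projective type, then $Y_P/U^\ell$ is metacyclic, which
forces $Y=\PSL_3(2)$ and $|U^\ell|=4$. Thus $t=4$, and $J$ has order $6$ and is
regular on $\ell\setminus\{P\}$. But every involution of $\PSL_3(2)$ fixes three
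points. So $U\le K_\ell$. Hence $Y_P=J^\ell$ is metacyclic, and $U=O_p(K_\ell)$ is
normal in $G_\ell$.

\smallskip\noindent\textbf{Subcase 2.1: $Y$ is not affine.}
The chief factors of $Y_P$ have prime order, so either $s$ is prime or
$Y=\Ree(3)$. Let $s\ge5$ be prime. It does not divide $q-1$, by the dual of Lemma
\ref{arith}. So either $s$ divides $f$, and $t\ge2^s>s^2$, or $X$ is unitary and $s$
divides $q+1$, and again $t>s^2$. Both are impossible.

So $Y=\Ree(3)$ and $s=27$. The cyclic group $T^\ell$ contains the derived group
$C_9$ of $Y_P$, and hence equals it. Thus $9\mid q^e-1$ and $6\mid ef$. As
$t\le729$, we get $t=64$ or $t=512$. If $t=512$, then $11$ divides $s+t$ but not
$st(s+1)(t+1)$. If $t=64$, then $\soc(X)=\PSL_2(64)$. An element of order $3$ in $T$
fixes only the lines $\ell$ and $m$ through $P$. It fixes only $P$ on $\ell$, and by
symmetry only $P$ on $m$. Lemma \ref{trace}(i) gives $91\mid27\cdot63$, a
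contradiction.

\smallskip\noindent\textbf{Subcase 2.2: $Y$ is affine.}
Write $s+1=r^d$ with $r$ prime. By the dual of Lemma \ref{arith}, $r\ne p$. Let
$C=\C_{G_\ell}(\Z(U))$, and let $C_1$ be the kernel of $C$ on $U/\Z(U)$. Then
$C_1\cap B=U$. If $C_1\ne U$, then $C_1/U$ is regular on $\ell$ and so is an
$r$-group. By coprime action, a Sylow $r$-subgroup $R$ of $C_1$ centralizes $U$. So
$C_1=U\times R$, contrary to \eqref{nonormal}. Hence $C_1=U$.

By the last item of Lemma \ref{list}(b), either $C=U$, or $X$ is unitary and
$C/U\le\SL_2(q)$. In the second case, an elementary abelian $r$-section of
$\SL_2(q)$ has order at most $q+1<s+1$, so $C^\ell$ does not contain the
translation group. In both cases $C\le K_\ell$. Therefore $Y$ is a quotient of the
solvable group $H=G_\ell/C$. This group acts faithfully on $\Z(U)\cong\F_q$ and
contains the multiplications by nonzero squares.

Suppose that $H$ is intransitive on $\F_q^*$. Then $q$ is odd and $H$ preserves the
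set of squares. Carlitz \cite{Carlitz} proved that a permutation of $\F_q$ which
fixes $0$ and $1$ and preserves the quadratic character of all differences is a
field automorphism. So $H\le\GaL_1(q)$. If $H$ is transitive, then Lemma
\ref{list}(a) gives the same conclusion up to conjugacy. Indeed $s(s+1)$ divides
$|H|$, but does not divide $24$, and does not divide $640$ when $s^2\ge t\ge81$.

The image of $B$ in $H$ has index $s+1$ and order divisible by
$(q-1)/\gcd(2,q-1)$, so $s+1$ divides $2f$. The cyclic normal subgroup
$H\cap\F_q^*$ maps into the translation group of $Y$, so $s$ divides $f$. Hence
$s^2<s(s+1)\le2f\le q\le t$, a contradiction.

\medskip\noindent\textbf{Case 3: $X$ has projective type.}
Suppose that $K_\ell=1$. By the duals of Cases 1 and 2, $Y$ has projective type,
and $U=O_p(B)$ is its group of elations. By Lemma \ref{conseq}(iv), $J$ is
irreducible on $U$. But $1<U\cap J<U$, which is a contradiction.

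So $K_\ell\ne1$, and $U=O_p(K_\ell)$ is normal in $G_\ell$. It acts by elations on
both $\Gamma(P)$ and $\Gamma(A)$. Let $1\ne g\in U$, and choose $m$ and $M$ to be
fixed by $g$. If $g$ fixed a point of $m\setminus\{P\}$, it would fix the line
through that point meeting $M$, contrary to the dual of Lemma \ref{elation}. Hence
$p$ divides $s$, and $g\notin K_m$. The image of $g$ in $G_{Pm}/O_p(G_{Pm})$ lies in
$\SL_{k-1}(q)$. By conjugacy, $K_\ell/U$ does not contain $\SL_{k-1}(q)$.

The group $C=\C_{G_\ell}(U)$ meets $B$ in $U$. If $C\ne U$, then $C/U$ is regular on
$\ell$, so $Y$ is affine and $C=U\times R$ with $|R|=s+1$. This contradicts
\eqref{nonormal}. Hence $H=G_\ell/U$ is a linear group, transitive on
$U\setminus\{1\}$. Its subgroup $B/U$ is not normal and contains $\SL_{k-1}(q)$, so
$q\ne p$. Thus $\SL_{k-1}(q)$ is quasisimple, and $K_\ell/U$ consists of
$\F_q$-scalars.

As $|\SL_2(9)|$ does not divide $3840$, Lemma \ref{list}(a) shows that $H$ has a
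quasisimple normal subgroup. So has $Y$, which is therefore not affine. Moreover
$Y_P$ has a quasisimple normal subgroup with central quotient $\PSL_{k-1}(q)$. So
$Y$ has simple type, with $\soc(Y_P)=\PSL_{k-1}(q)$. Since $q\ne p$ and $p\mid s$,
Table \ref{tbl} leaves only $(k,q,s)=(3,4,10)$ and $(3,9,6)$. In the first case
$|J|$ divides $288$, so $s\nmid|J|$. In the second, $t=90>s^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $s\le3$ or $t\le3$, apply Lemma \ref{basic}(v) or its dual. Otherwise
Hypothesis \ref{hyp} holds. If $E=1$, then Propositions \ref{twokernels} and
\ref{faithful} contradict each other. So $E\ne1$, and $\calQ$ is classical by
Proposition \ref{nontrivial}.
\end{proof}

\section{Concluding remarks}

The proof in \cite{BLS} recovers the Fong--Seitz theorem for quadrangles from the
Classification of Finite Simple Groups. We take that older theorem as an input,
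and in return we need only the $2$-transitive groups in place of the subgroup
structure of all the groups of Lie type.

Our argument uses the transitivity of $J$ on $\ell\setminus\{P\}$ throughout. This
is not available under the weaker hypothesis of local $2$-transitivity, so we do
not obtain a new proof of the main theorem of \cite{BLS2}. It would be interesting
to know whether that theorem also has a local proof.

\end{document}
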